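\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\renewcommand{\Re}{\mathsf{Re}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Mod}{\mathsf{MCG}}
\newcommand{\SU}{{\mathsf{SU}(2)}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title[Separating twists on the 2-holed torus]
{Ergodicity of separating twists on the 2-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a torus with two boundary components, and let $\X_c$ be its
relative $\SU$-character variety with boundary traces $c=(c_1,c_2)$. Let $\Jj$
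be the group generated by the Dehn twists about null homologous simple curves.
Goldman and Xia proved, by a computer calculation, that $\Jj$ acts ergodically
on $\X_c$ for almost all $c$. We give a short proof by hand, which applies to
every $c\in(-2,2)^2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface of genus one with two boundary
components $B_1,B_2$, and let $\Mod$ be its mapping class group, the boundary
being fixed pointwise. For $c=(c_1,c_2)\in(-2,2)^2$, put
$$
\X_c=\{\rho\in\Hom(\pi_1(\Sigma),\SU):\ \tr\,\rho(B_m)=c_m,\ m=1,2\}/\SU .
$$
The irreducible classes form a symplectic $4$-manifold $\X_c^U$. Its volume form
defines a finite $\Mod$-invariant measure $\mu$ on $\X_c$, carried by $\X_c^U$;
see \cite{Nature,GHJW,Erg}. Nothing else about the symplectic structure will be
needed.

Write $\Jj\subset\Mod$ for the subgroup generated by the Dehn twists about
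simple closed curves which vanish in $H_1(\Sigma,\Z)$. Mapping classes permute
these curves, so $\Jj$ is normal.

Goldman \cite{Erg} proved that the full mapping class group is ergodic on
$\SU$-character varieties; another proof is in \cite{GX1}. Goldman and Xia
\cite{GX2} showed that $\Jj$ is ergodic on $\X_c$ for generic $c$. For closed
surfaces of genus at least two, Funar and March\'e \cite{FM} obtained the
corresponding result by expanding trace functions at the trivial representation,
which does not lie in $\X_c$. Also for closed surfaces, Bouilly \cite{Bo} treated
the Torelli group by a reduction to Goldman's theorem, and March\'e and Wolff
\cite{MW} showed that noncentral normal subgroups have almost all orbits dense.
We prove the theorem of \cite{GX2} with no exceptional values in the open square.

\begin{thm}\label{thm:main}
For every $c\in(-2,2)^2$, the action of $\Jj$ on $(\X_c,\mu)$ is ergodic.
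\end{thm}

The proof in \cite{GX2} finds four Hamiltonian vector fields which span the
tangent space off a hypersurface. It then uses the explicit Poisson bivector and
a Gr\"obner basis computation to show that the flows cross this hypersurface.
Our argument is measure-theoretic throughout, so no hypersurface has to be
crossed, and it uses none of the ergodicity theorems above. Up to a null set,
$\X_c$ is a family of $2$-tori over a rectangle. A $\Jj$-invariant function is
preserved by a reflection of each torus, and by normality it is preserved by a
dense set of translates of that reflection. This yields invariance under enough
translations to make the function constant on the torus. Constancy on the
rectangle then follows quickly.

Section~\ref{sec:coord} contains two known ingredients, with proofs. The
coordinates are the action-angle coordinates of Goldman \cite{Flows} and
Jeffrey--Weitsman \cite{JW}, and the use of a Dehn twist as an irrational
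rotation is due to Goldman \cite{Erg}. Normality is also exploited, in other
ways, in \cite{FM,MW}. The new step is the reflection argument of
Lemma~\ref{lem:torus}.

\section{Angle coordinates and Dehn twists}\label{sec:coord}

Realize $\Sigma$ as $\R^2/\Z^2$ with small discs about $(0,0)$ and
$(\frac12,0)$ removed, and with base point $(0,\frac12)$. Let $X$ be the
horizontal loop, oriented to the left. Let $Y$ be the circle $x=\frac14$ oriented
upward and $W$ the circle $x=-\frac14$ oriented downward, each joined to the
base point by the shortest segment. Then $\pi_1(\Sigma)$ is free on $X,Y,W$. Up
to orientation, which does not affect traces,
$$
B_1=WY,\qquad B_2=WXYX^{-1}.
$$
We use three mapping classes.
\begin{itemize}
\item The twist $\tau_K\in\Jj$ about $K=B_1^{-1}B_2=Y^{-1}XYX^{-1}$, the
boundary of a neighborhood of $X\cup Y$. It fixes $X$ and $Y$ and conjugates
$B_1$ by $K$.
\item The twist $\tau_W$ about $W$. It fixes $Y$ and $W$ and sends $X$ to $WX$.
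\item The class $\sigma$ of the half turn $z\mapsto -z$, isotoped to fix the
boundary. It exchanges $Y$ and $W$.
\end{itemize}
The directions of the twists are immaterial. Mapping classes act on
representations by precomposition.

Identify $\SU$ with the unit quaternions, so that $\tr=2\Re$, and let
$\T=\R/2\pi\Z$. Write $c_m=2\cos b_m$ with $0<b_m<\pi$. The set
$$
P=\{(\theta,\phi):\ |\theta-\phi|<b_m<\theta+\phi<2\pi-b_m,\ m=1,2\}
$$
is a nonempty open rectangle in $(0,\pi)^2$. It consists of the points of
$(0,\pi)^2$ at which the equations
\begin{equation}\label{eq:cosines}
\begin{aligned}
\cos b_1&=\cos\theta\cos\phi-\sin\theta\sin\phi\cos2\beta,\\
\cos b_2&=\cos\theta\cos\phi-\sin\theta\sin\phi\cos2\alpha
\end{aligned}
\end{equation}
have a solution $\alpha,\beta\in(0,\pi/2)$. This solution is unique and smooth on
$P$. For $(\theta,\phi,s,t)\in P\times\T^2$, let $\Psi(\theta,\phi,s,t)$ be the
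class of the representation
\begin{equation}\label{eq:rep}
\rho(Y)=e^{i\theta},\qquad
\rho(W)=e^{j\beta}e^{i\phi}e^{-j\beta},\qquad
\rho(X)=e^{j\beta}e^{is}e^{j\alpha}e^{it}.
\end{equation}

\begin{prop}\label{prop:coord}
The map $\Psi$ is a smooth double covering of an open subset of $\X_c^U$ of full
measure. Hence a subset of $\X_c$ is $\mu$-null exactly when its preimage is
Lebesgue null.
\end{prop}

\begin{proof}
Any representation can be conjugated so that $\rho(Y)$ and $\rho(W)$ are as in
\eqref{eq:rep}, with $\theta,\phi\in[0,\pi]$ and $\beta\in[0,\pi/2]$; here
$2\beta$ is the angle between their axes. Then $\rho(X)$ is also as in
\eqref{eq:rep}, with $\alpha\in[0,\pi/2]$, since every unit quaternion has the
form
$$
e^{is}e^{j\alpha}e^{it}=e^{i(s+t)}\cos\alpha+e^{i(s-t)}\sin\alpha\; j .
$$
The boundary values $\rho(B_1)$ and $\rho(B_2)$ are conjugate to
$e^{i\phi}e^{-j\beta}e^{i\theta}e^{j\beta}$ and
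$e^{i\phi}e^{j\alpha}e^{i\theta}e^{-j\alpha}$. Taking real parts shows that the
boundary conditions are precisely \eqref{eq:cosines}.

The image of $\Psi$ is therefore the open set on which $\rho(W)$ commutes with
neither $\rho(Y)$ nor $\rho(XYX^{-1})$. On this set $\rho$ is irreducible and the
normalizing conjugation is unique. So $\theta$, $\phi$, $e^{i(s+t)}$ and
$e^{i(s-t)}$ are smooth functions of $[\rho]$, and $\Psi$ is a double covering.

Consider the remaining classes. If $\sin\theta\sin\phi\neq0$, then
$(\theta,\phi)$ lies in $\partial P$ and determines $\alpha,\beta$, which leaves
three parameters. Otherwise one of $\rho(Y),\rho(W)$ is $\pm1$ and the other has
trace $\pm c_1$, which leaves only the three parameters of $\rho(X)$. Thus these
classes form a semialgebraic set of dimension at most $3$, which is null.
\end{proof}

From now on we regard functions on $\X_c$ as functions of $(\theta,\phi,s,t)$. By
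\eqref{eq:rep}, the twist $\tau_W$ acts by $s\mapsto s+\phi$ and fixes the other
coordinates. Write $\rho(X)=w+w'j$ with $w,w'\in\C$. Multiplying out
\eqref{eq:rep} gives
\begin{equation}\label{eq:w}
w=e^{it}h(s),\qquad h(s)=p\cos s+iq\sin s,
\end{equation}
where $p=\cos(\alpha+\beta)$ and $q=\cos(\alpha-\beta)$ are smooth functions on
$P$ satisfying $|p|<q$. The sum of the equations \eqref{eq:cosines} shows that
$p=0$ only on the null set where $4\cos\theta\cos\phi=c_1+c_2$.

\begin{prop}\label{prop:twist}
If $f\in L^\infty(\X_c)$ is $\tau_K$-invariant, then $f=F(\theta,w)$ almost
everywhere, for some Borel function $F$.
\end{prop}

\begin{proof}
Let $r[\rho]$ be the conjugacy class of the pair $(\rho(X),\rho(Y))$. It is
determined by $(\theta,w)$, because conjugation by a unit complex number fixes
$e^{i\theta}$ and $w$ and can turn $w'$ into $\sqrt{1-|w|^2}$. So it suffices to
show that $f$ is almost everywhere a function of $r$.

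Define $\kappa\in[0,\pi]$ by
$$
\cos\kappa=\Re\,\rho(K)=1-2(1-|w|^2)\sin^2\theta .
$$
For fixed $(\theta,\phi)$, the function $|w|^2=p^2\cos^2s+q^2\sin^2s$ takes each
value at finitely many $s$. Hence $\kappa/\pi$ is irrational almost everywhere.

Fix a pair $(\rho(X),\rho(Y))$ with $\kappa/\pi$ irrational. Its centralizer is
$\pm1$, so the fibre of $r$ over it is the set of unit quaternions $\rho(B_1)$
for which $\rho(B_1)$ and $\rho(B_1)\rho(K)$ have the prescribed real parts.
These conditions fix the projection of $\rho(B_1)$ to the plane spanned by $1$
and $\rho(K)$. The fibre is thus a circle, possibly reduced to a point, parallel
to the orthogonal plane. Conjugation by $\rho(K)$ rotates it through $2\kappa$.
So $\tau_K$ has only one invariant probability measure on this fibre, and that
measure is ergodic.

Now disintegrate $\mu$ over $r$. Since $\tau_K$ preserves both $\mu$ and $r$,
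almost every conditional measure is invariant, hence ergodic. Therefore $f$
equals its conditional expectation with respect to $r$.
\end{proof}

\section{Ergodicity}

\subsection{Reflections of a torus}

\begin{lem}\label{lem:torus}
Let $h(s)=p\cos s+iq\sin s$ with $0<|p|<q$, and let $\phi/\pi$ be irrational.
Suppose that $g\in L^\infty(\T^2)$, and that for each $k\in\Z$ the function
$g(s+k\phi,t)$ is almost everywhere a function of $e^{it}h(s)$. Then $g$ is
constant almost everywhere.
\end{lem}

\begin{proof}
Write $h(s)=|h(s)|e^{i\eta(s)}$ with $\eta:\R\to\R$ smooth; then
$\eta'=pq/|h|^2$. Since $h(-s)=\overline{h(s)}$, the measure-preserving
reflection
$$
(s,t)\longmapsto(-s,\ t+2\eta(s))
$$
does not change $e^{it}h(s)$. Hence, for every $u\in\phi\Z$,
\begin{equation}\label{eq:reflect}
g(u+s,t)=g(u-s,\ t+2\eta(s))\qquad\text{for almost all }(s,t).
\end{equation}
As elements of $L^1(\T^2)$, both sides depend continuously on $u$. Since $\phi\Z$
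is dense in $\T$, \eqref{eq:reflect} holds for every $u$.

Now fix $s$ instead of $u$. By Fubini's theorem, for almost every $s$ the
identity \eqref{eq:reflect} holds for almost all $(u,t)$. This says that $g$ is
invariant under translation by
$$
\gamma(s)=(-2s,\ 2\eta(s)).
$$
The translations fixing $g\in L^1(\T^2)$ form a closed subgroup of $\T^2$, which
therefore contains the whole curve $\gamma$. Its Lie algebra contains
$\gamma'(0)=(-2,2q/p)$ and $\gamma'(\pi/2)=(-2,2p/q)$. These vectors are
independent because $p^2\ne q^2$. So the subgroup is $\T^2$, and $g$ is constant.
\end{proof}

\subsection{The 2-holed torus}
Since $\Jj$ is normal, if $f$ is $\Jj$-invariant then so is $f\circ\psi$ for
every $\psi\in\Mod$.

\begin{prop}\label{prop:theta}
Every $\Jj$-invariant $f\in L^\infty(\X_c)$ is almost everywhere a function of
$\theta$ alone.
\end{prop}

\begin{proof}
Proposition~\ref{prop:twist}, applied to $f\circ\tau_W^k$, gives Borel functions
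$F_k$ such that
\begin{equation}\label{eq:Fk}
f(\theta,\phi,s+k\phi,t)=F_k\big(\theta,e^{it}h(s)\big)\qquad(k\in\Z)
\end{equation}
almost everywhere. For almost every $(\theta,\phi)\in P$, we have $p\neq0$, the
number $\phi/\pi$ is irrational, and all the identities \eqref{eq:Fk} hold for
almost all $(s,t)$. By Lemma~\ref{lem:torus}, $f$ is almost everywhere equal to a
function $G(\theta,\phi)$.

Fix $\theta$ such that $G(\theta,\phi)=F_0(\theta,e^{it}h(s))$ for almost all
$(\phi,s,t)$. Almost every $\theta$ has this property. The smooth map
$(s,t)\mapsto e^{it}h(s)$ sends null sets to null sets, and its image is
$$
A_\phi=\{w\in\C:\ |p|\le|w|\le q\}.
$$
So for almost every $\phi$, the function $F_0(\theta,\cdot)$ equals the constant
$G(\theta,\phi)$ almost everywhere on $A_\phi$. The radii $|p|<q$ are continuous
in $\phi$. Hence each point of the interval $\{\phi:(\theta,\phi)\in P\}$ has a
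neighborhood over which the sets $A_\phi$ share a nonempty open subset. It
follows that $G(\theta,\cdot)$ is almost everywhere constant on each such
neighborhood, and therefore on the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in L^\infty(\X_c)$ be $\Jj$-invariant. By Proposition~\ref{prop:theta},
both $f$ and $f\circ\sigma$ are functions of $\theta$. But $\sigma$ exchanges
$\theta$ and $\phi$, which are the angles of $\rho(Y)$ and $\rho(W)$. Thus
$f=G_1(\theta)=G_2(\phi)$ almost everywhere, for some functions $G_1,G_2$. By
Fubini's theorem, $f$ is almost everywhere constant over every product of
intervals contained in $P$. Since $P$ is open and connected, $f$ is constant
almost everywhere.
\end{proof}

\begin{rem}
The theorem does not extend to the closed square. If $c_1$ or $c_2$ is $\pm2$,
then $\rho(B_1)$ commutes with $\rho(K)$, so $\tau_K$ acts trivially on $\X_c$.
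The conjugates of $\tau_K$ generate $\Jj$, so $\Jj$ acts trivially as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo}
Y.~Bouilly, \emph{On the Torelli group action on compact character varieties},
arXiv:2001.08397.

\bibitem{FM}
L.~Funar and J.~March\'e, \emph{The first Johnson subgroups act ergodically on
$\mathrm{SU}_2$-character varieties}, J. Differential Geom. \textbf{95} (2013),
407--418.

\bibitem{Nature}
W.~M.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Flows}
W.~M.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of
surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{Erg}
W.~M.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. (2)
\textbf{146} (1997), 475--507.

\bibitem{GX1}
W.~M.~Goldman and E.~Z.~Xia, \emph{Ergodicity of mapping class group actions on
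$\SU$-character varieties}, Geometry, rigidity, and group actions, Univ. Chicago
Press, 2011, 591--608.

\bibitem{GX2}
W.~M.~Goldman and E.~Z.~Xia, \emph{Action of the Johnson-Torelli group on
representation varieties}, Proc. Amer. Math. Soc. \textbf{140} (2012),
1449--1457.

\bibitem{GHJW}
K.~Guruprasad, J.~Huebschmann, L.~Jeffrey and A.~Weinstein, \emph{Group systems,
groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89}
(1997), 377--412.

\bibitem{JW}
L.~C.~Jeffrey and J.~Weitsman, \emph{Toric structures on the moduli space of flat
connections on a Riemann surface: volumes and the moment map}, Adv. Math.
\textbf{106} (1994), 151--168.

\bibitem{MW}
J.~March\'e and M.~Wolff, \emph{Transitivity of normal subgroups of the mapping
class groups on character varieties}, arXiv:2203.10946.

\end{thebibliography}

\end{document}
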